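\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\tW}{\widetilde W}
\newcommand{\one}{\mathbf 1}

\title{\bf Short Proofs of Refined Convergence Rates for\\ Maximum Likelihood in Finite Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manole and Ho (2022) showed that the components of a mixture fitted by maximum likelihood can converge at different speeds. Their three theorems bound the risk under losses built from Voronoi cells. We give short, direct proofs of all three. For strongly identifiable families, we integrate the difference of two mixing measures against test functions with prescribed derivatives. A test function that imitates the squared distance to the true atoms gives the pointwise rate. Newton's interpolation formula and the quantile coupling give the uniform rate, with no tree of scales. For location-scale Gaussian mixtures, one rescaling of the characteristic function replaces the case analysis. The proofs also remove a H\"older assumption and save a factor $\sqrt{\log n}$ for the penalized estimator.
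\end{abstract}

\section{Introduction}

Finite mixtures are a basic model for data drawn from several populations. Their densities can usually be estimated at nearly the parametric rate, but their parameters are harder to recover, because nearby components can imitate one another. \citet{chen1995} studied this effect under a linear independence condition called strong identifiability, and \citet{nguyen2013} expressed it through Wasserstein distances between mixing measures. Pointwise rates for the maximum likelihood estimator (MLE) were obtained by \citet{ho2016a,ho2016b}, and locally uniform minimax rates by \citet{heinrich2018}.

A Wasserstein bound assigns the same rate to all components. \citet{manole2022} refined these bounds using losses whose exponents depend on the number of atoms in each Voronoi cell. The difficult part of each of their theorems is an \emph{inverse bound}, which controls the loss by a distance between mixture densities. They prove these bounds by contradiction along subsequences. The Gaussian case also requires four separate cases for the Taylor coefficients. The uniform case requires the coarse-graining tree of \citet{heinrich2018}, an expansion along that tree, and a coupling adapted to it.

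Several other works contain closely related inequalities. In the pointwise setting, \citet{gassiat2014} bound local masses and moments for location mixtures, and \citet{do2024} do so for general strongly identifiable families. \citet{le2026b} work with normalized integral Taylor remainders. In the uniform setting, \citet{wei2023} compare distances between mixtures with moment differences, and \citet{le2026a} treat a partial transport loss that allows vanishing weights and any dimension. The arguments for general kernels in these works still pass through limiting sequences of mixing measures or of their coefficients. Our purpose is to show that the theorems of \citet{manole2022} follow from a few direct estimates.

\subsection{Problem Setting}

{\bf Finite Mixture Models.} Let $\cF=\{f(\cdot|\theta):\theta\in\Theta\}$ be a family of probability densities with respect to a $\sigma$-finite measure $\nu$. The set $\Theta$ is compact. It lies in $\R^d$, except in Section~\ref{sec:gauss}, where its points are pairs of a mean and a covariance matrix. We write $\cO_k$ for the probability measures on $\Theta$ with at most $k$ atoms, and $\cE_k$ for those with exactly $k$. The subsets in which all weights are at least $c$ are $\cO_{k,c}$ and $\cE_{k,c}$. A measure $G=\sum_i p_i\delta_{\theta_i}$ has mixture density $p_G=\sum_i p_if(\cdot|\theta_i)$. We observe an i.i.d.\ sample $X_1,\dots,X_n$, $n\ge2$, from $p_{G_0}$, where $G_0=\sum_{j=1}^{k_0}p_j^0\delta_{\theta_j^0}\in\cE_{k_0}$.

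{\bf Maximum Likelihood Estimation.} Fix $k\ge k_0$, and put $\ell_n(G)=\sum_{i=1}^n\log p_G(X_i)$ and $\rho(G)=\sum_i\log p_i\le0$. The MLE and the penalized MLE of \citet{manole2022} are
\[
\bar G_n\in\operatorname*{argmax}_{G\in\cO_k}\ell_n(G),\qquad
\widehat G_n\in\operatorname*{argmax}_{G\in\cO_k}\big\{\ell_n(G)+\rho(G)\log n\big\}.
\]

{\bf Voronoi Cells.} The cell $\Theta_j$ consists of the points of $\Theta$ that are at least as close to $\theta_j^0$ as to any other atom of $G_0$. We write $\cA_j=\cA_j(G)=\{i:\theta_i\in\Theta_j\}$.

\subsection{Contributions}

We prove the three rate theorems of \citet{manole2022}, stated below as Theorems~\ref{thm:strong}--\ref{thm:uniform}. Each inverse bound is proved from scratch. Apart from classical analysis, the only imported result is an empirical process inequality of \citet{vdg2000}, which concerns densities alone and is also used in the original paper. The following example shows the main mechanism.

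\begin{example}
Let $f(\cdot|\theta)$ be the $N(\theta,1)$ density, $\Theta=[-\pi,\pi]$ and $G_0=\delta_0$. The bounded function $g(x)=1-\sqrt e\cos x$ has mean $u(\theta)=1-\cos\theta$ under $f(\cdot|\theta)$. Since $u(0)=0$ and $u(\theta)\ge2\theta^2/\pi^2$ on $\Theta$,
\[
\frac2{\pi^2}\int\theta^2dG\le\int u\,d(G-G_0)=\int g\,(p_G-p_{G_0})\le\|g\|_\infty\|p_G-p_{G_0}\|_1 .
\]
\end{example}

Strong identifiability provides functions like $u$ with any prescribed derivatives at finitely many points. One such function need not work for every $G\in\cO_k$, but finitely many do, and this proves Theorem~\ref{thm:strong}. For Theorem~\ref{thm:uniform}, the same functions recover the coefficients of $G-G_0$ in a Newton basis. These coefficients control the mass that must cross each gap between neighbouring atoms.

Several ingredients have precedents. Functions that vanish quadratically on the true support are the dual certificates of super-resolution \citep{candes2013}, which \citet{decastro2021} applied to mixtures. Test functions for general kernels are central to \citet{wei2023}. Interpolating a step function by Newton's formula is a device of \citet{wu2020}, and divided differences are also used for Gaussian models by \citet{nguyen2026}. In the Gaussian case, the polynomial system and the scaling behind it are due to \citet{ho2016b}, and its generating function appears in \citet{zhang2026}. Our contribution is to combine these ideas into direct proofs that need no sequences of mixing measures and no hierarchy of scales.

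{\bf Notation.} We write $V(p,q)=\frac12\int|p-q|d\nu$ and $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2d\nu$, so that $V\le\sqrt2h$. The Wasserstein distance of order one is $W_1$. Constants hidden by $\lesssim$ may depend on $\cF$, $\Theta$, $k$, the lower bounds on the weights, and the fixed measure that generates the cells. They do not depend on $n$ or on the other mixing measures.

\section{Preliminaries}

\subsection{Strong Identifiability}

As usual, $\mathcal C^r(\Theta)$ consists of restrictions of $\mathcal C^r$ functions on $\R^d$. When $f(x|\cdot)\in\mathcal C^r(\Theta)$ we fix an extension that is measurable in $x$, for instance the one given by Whitney's linear extension operator.

\begin{definition}
The family $\cF$ is \emph{$r$-strongly identifiable} if $f(x|\cdot)\in\mathcal C^r(\Theta)$ for $\nu$-almost every $x$ and, for any finitely many distinct $z_i\in\Theta$, the functions $\partial_\theta^\alpha f(\cdot|z_i)$, $|\alpha|\le r$, are linearly independent modulo $\nu$-null sets.
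\end{definition}

Call $u$ a \emph{test function} if $u(\theta)=\int g(x)f(x|\theta)d\nu(x)$ for a bounded $g$. For all mixing measures $G,G'$, a test function satisfies
\begin{equation}\label{eq:test}
\Big|\int u\,d(G-G')\Big|\le2\|g\|_\infty V(p_G,p_{G'}).
\end{equation}

\begin{lemma}\label{lem:test}
If $\cF$ is $r$-strongly identifiable, there is a test function, of class $\mathcal C^r$ on a ball containing $\Theta$ in its interior, with any prescribed derivatives of orders $0,\dots,r$ at finitely many distinct points of $\Theta$.
\end{lemma}

When the weights are bounded below, identifiability alone brings the atoms close together.

\begin{lemma}\label{lem:local}
Suppose that $f(x|\cdot)$ is continuous for almost every $x$ and that $G\mapsto p_G$ is injective on $\cO_k$. For all $c,\eta>0$ there is $v>0$ with the following property. If $G,G'\in\cO_{k,c}$ and $V(p_G,p_{G'})<v$, then each atom of either measure is within $\eta$ of an atom of the other.
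\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prelim}.

\subsection{Convergence Rates for Density Estimation}

Let $\bar p_G=(p_G+p_{G_0})/2$ and $\bar h_G=h(\bar p_G,p_{G_0})$. With $H_B$ denoting bracketing entropy in $L^2(\nu)$, the entropy integral of \citet{vdg2000} is
\[
\mathcal J_B(\epsilon)=\epsilon\vee\int_0^\epsilon H_B^{1/2}\big(t,\{\bar p_G^{1/2}:G\in\cO_k,\ \bar h_G\le\epsilon\}\big)\,dt .
\]
We use the entropy condition of \citet{manole2022}. In it, $J$ is the universal constant in \eqref{eq:vdg} below.

\medskip\noindent{\bf B($k$).} There is $L>0$ such that $\mathcal J_B(\epsilon)\le J\sqrt n\epsilon^2$ for all $G_0\in\cO_k$, $n\ge2$ and $\epsilon>L\sqrt{\log n/n}$.

\begin{proposition}\label{prop:density}
Assume {\bf B($k$)}, and let $c_0\in(0,1]$. There are $C>0$ and $c\in(0,c_0]$, depending only on $L,k,c_0$, such that the following hold with probability at least $1-C/n$.
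\begin{enumerate}
\item[(i)] $V(p_{\bar G_n},p_{G_0})\le C\sqrt{\log n/n}$.
\item[(ii)] If $G_0\in\cO_{k,c_0}$, then $\widehat G_n\in\cO_{k,c}$ and $V(p_{\widehat G_n},p_{G_0})\le C\sqrt{\log n/n}$.
\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:density}, is the usual peeling argument. All the losses below are bounded, so the exceptional event contributes $O(1/n)$ to their expectations. Each theorem therefore reduces to bounding its loss by a multiple of $V$, over $\cO_k$ for the MLE and over $\cO_{k,c}$ for the penalized MLE.

\section{Pointwise Convergence Rates of the MLE}

In this section $G_0\in\cE_{k_0}$ is fixed.

\subsection{Strongly Identifiable Case}

The first loss is
\[
\cD(G,G_0)=\sum_{j:|\cA_j|>1}\sum_{i\in\cA_j}p_i\|\theta_i-\theta_j^0\|^2
+\sum_{j:|\cA_j|=1}\sum_{i\in\cA_j}p_i\|\theta_i-\theta_j^0\|
+\sum_{j=1}^{k_0}\Big|\sum_{i\in\cA_j}p_i-p_j^0\Big| .
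\]

\begin{theorem}\label{thm:strong}
Let $k\ge k_0$, and let $\cF$ be $2$-strongly identifiable and satisfy {\bf B($k$)}. There is a constant $C$, depending on $G_0,\cF,k$, such that
\[
\E\,\cD(\bar G_n,G_0)\le C\sqrt{\log n/n}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:strong}. The original statement also assumes a uniform H\"older bound on the derivatives of $f$, which is not needed here. Atoms of small weight far from the support of $G_0$ require no separate treatment, although a Taylor expansion about the true atoms does not control them.

\subsection{Weakly Identifiable Case: Location-Scale Gaussian Mixtures}\label{sec:gauss}

Now $f(\cdot|\theta)$ is the $N(\mu,\Sigma)$ density, $\theta=(\mu,\Sigma)$, and cells are formed with the metric $\|\mu-\mu'\|+\|\Sigma-\Sigma'\|$. For $m\ge2$, let $\bar r(m)$ be the least $r$ such that every real solution of
\begin{equation}\label{eq:system}
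\sum_{i=1}^m\ \sum_{n_1+2n_2=\alpha}\frac{c_i^2a_i^{n_1}b_i^{n_2}}{n_1!\,n_2!}=0,\qquad\alpha=1,\dots,r,
\end{equation}
with all $c_i\ne0$ has all $a_i=0$. The system says that the coefficients of $s,\dots,s^r$ in $\sum_ic_i^2e^{a_is+b_is^2}$ vanish. The identity $e^{-s^2/2}\cosh s=1+O(s^4)$ therefore shows that $\bar r(m)\ge4$. In fact $\bar r(m)=2m$ \citep{zhang2026}, but we do not use this value. The second loss is
\begin{align*}
\bar\cD(G,G_0)={}&\sum_{j:|\cA_j|>1}\sum_{i\in\cA_j}p_i\Big(\|\mu_i-\mu_j^0\|^{\bar r(|\cA_j|)}+\|\Sigma_i-\Sigma_j^0\|^{\bar r(|\cA_j|)/2}\Big)\\
&+\sum_{j:|\cA_j|=1}\sum_{i\in\cA_j}p_i\big(\|\mu_i-\mu_j^0\|+\|\Sigma_i-\Sigma_j^0\|\big)
+\sum_{j=1}^{k_0}\Big|\sum_{i\in\cA_j}p_i-p_j^0\Big| .
\end{align*}

\begin{theorem}\label{thm:gauss}
Let $k\ge k_0$ and $\Theta=[-a,a]^d\times\Omega$, where $\Omega$ is a compact set of positive definite matrices. There is a constant $C$, depending on $G_0,\Theta,k$, such that
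\[
\E\,\bar\cD(\widehat G_n,G_0)\le C\sqrt{\log n/n}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:gauss}. The original bound is $C\log n/\sqrt n$.

\section{Uniform Convergence Rates of the MLE}

Let $\Theta\subset\R$, and allow the true measure $G_0^n$ to vary near a fixed $G_*\in\cE_{k_*}$ with atoms $\theta_l^*$. The cells are now generated by $G_*$. For $G=\sum_ip_i\delta_{\theta_i}$ and $G'=\sum_jp_j'\delta_{\theta_j'}$, put $I_l=\cA_l(G)\times\cA_l(G')$ and $m_l=|\cA_l(G)|+|\cA_l(G')|$. The third loss is
\[
\tW(G,G')=\inf_q\Big\{\sum_{l=1}^{k_*}\sum_{(i,j)\in I_l}q_{ij}|\theta_i-\theta_j'|^{m_l-1}+\sum_{(i,j)\notin\bigcup_lI_l}q_{ij}\Big\},
\]
where $q$ ranges over the couplings of $G$ and $G'$.

\begin{theorem}\label{thm:uniform}
Let $k\ge k_0\ge k_*$, $c_0>0$ and $G_*\in\cE_{k_*,c_0}$. Let $\cF$ be $(k+k_0-1)$-strongly identifiable and satisfy {\bf B($k$)}. There are $C,\epsilon>0$, depending on $G_*,\cF,k,c_0$, such that for all $n\ge2$ and all $G_0^n\in\cE_{k_0,c_0}$ with $\tW(G_0^n,G_*)\le\epsilon$,
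\[
\E\,\tW(\widehat G_n,G_0^n)\le C\sqrt{\log n/n}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:uniform}. The original theorem assumes one more order of identifiability and a H\"older condition, and gives the bound $C\log n/\sqrt n$. Its statement omits $G_*$ from the dependencies of the constants, although the lemma from which it is deduced includes $G_*$. Appendix~\ref{app:extra} shows that this dependence is necessary.

\section{Discussion}

In all three proofs, linear independence recovers finitely many local coefficients of the difference of the mixing measures, up to an error. The error is controlled by positivity of $G$ in Theorem~\ref{thm:strong}, and by homogeneity in Theorem~\ref{thm:gauss}. In Theorem~\ref{thm:uniform}, Newton's formula is exact on the atoms, so the error is a small multiple of the coefficients however the atoms are clustered.

As in the original work, the constants come from compactness and are not explicit. The intermediate uniform inequality of \citet{manole2022} is stated for the Kolmogorov--Smirnov distance. We prove it for total variation, which is all that the risk bound requires.

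\appendix
\section{Proofs}

Throughout, $V$ abbreviates $V(p_G,p_{G_0})$, or $V(p_G,p_{G'})$ in Appendix~\ref{app:uniform}.

\subsection{Proofs of Lemmas~\ref{lem:test} and~\ref{lem:local}}\label{app:prelim}

{\bf Proof of Lemma~\ref{lem:test}.} Let $\Lambda(x)$ be the $\mathcal C^r$ norm of $f(x|\cdot)$ on a closed ball containing $\Theta$ in its interior. Choose a $\nu$-integrable $w$ with $0<w\le1$, and put $\omega=w/(1+\Lambda)^2$. List the functions $\partial_\theta^\alpha f(\cdot|z_i)$ at the given points as $e_1,\dots,e_M$. They are linearly independent, so their Gram matrix in $L^2(\omega\,d\nu)$ is invertible. Hence some $g=\omega\sum_a\gamma_ae_a$ has any prescribed integrals $\int ge_a\,d\nu$. This $g$ is bounded and $|g|\Lambda$ is integrable. Thus $u(\theta)=\int gf(\cdot|\theta)d\nu$ is of class $\mathcal C^r$, and differentiating under the integral gives the prescribed derivatives. \qed

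\medskip\noindent{\bf Proof of Lemma~\ref{lem:local}.} By Scheff\'e's lemma, $G\mapsto p_G$ is a continuous injection of the compact space $(\cO_k,W_1)$ into $L^1(\nu)$. Its inverse is therefore uniformly continuous. Choose $v$ so that $V(p_G,p_{G'})<v$ implies $W_1(G,G')<c\eta$. An atom at distance at least $\eta$ from the other support would by itself cost $c\eta$ to transport. \qed

\subsection{Proof of Proposition~\ref{prop:density}}\label{app:density}

Let $P_n$ be the empirical measure, $P$ the law of $X_1$, and $g_G=\frac12\log(\bar p_G/p_{G_0})$ on $\{p_{G_0}>0\}$. We use Theorem~5.11 of \citet{vdg2000}, applied through her Lemmas~7.2 and~7.3 at deviation level $\sqrt n\epsilon^2/8$. It gives universal constants $J,C_0>0$ such that, for $0<\epsilon\le2$,
\begin{equation}\label{eq:vdg}
\mathcal J_B(\epsilon)\le J\sqrt n\epsilon^2\quad\Longrightarrow\quad
\mathbb P\Big\{\sup_{G\in\cO_k:\,\bar h_G\le\epsilon}(P_n-P)g_G\ge\epsilon^2/8\Big\}\le C_0e^{-n\epsilon^2/C_0}.
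\end{equation}
Fix $K>L^2\vee C_0$ and put $\epsilon_s=2^s\sqrt{K\log n/n}$. We may assume $\epsilon_0\le2$, since the remaining finitely many $n$ are covered by enlarging $C$. Outside an event of probability at most $C_0\sum_{s\ge0}n^{-4^s}\le2C_0/n$, the event in \eqref{eq:vdg} fails for every $\epsilon_s\le2$.

Given $G$, take the least $s$ with $\bar h_G\le\epsilon_s$. Then $\epsilon_s\le2$ and $\epsilon_s^2\le\epsilon_0^2+4\bar h_G^2$. Concavity of the logarithm gives $\log(p_G/p_{G_0})\le4g_G$, and $\frac12\log x\le\sqrt x-1$ gives $Pg_G\le-\bar h_G^2$. Also $V=2V(\bar p_G,p_{G_0})\le\sqrt8\,\bar h_G$. Hence, for all $G\in\cO_k$ simultaneously,
\[
\ell_n(G)-\ell_n(G_0)\le4n\big(\epsilon_s^2/8-\bar h_G^2\big)\le K\log n-nV^2/4 .
\]
At $G=\bar G_n$ the left side is nonnegative, which proves (i). At $G=\widehat G_n$ it is at least $(\rho(G_0)-\rho(\widehat G_n))\log n$, so
\[
nV^2/4+|\rho(\widehat G_n)|\log n\le K'\log n,\qquad K'=K+k\log(1/c_0).
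\]
This proves (ii) with $c=e^{-K'}$. \qed

\subsection{Proof of Theorem~\ref{thm:strong}}\label{app:strong}

By Proposition~\ref{prop:density}(i), it suffices to prove the following.

\begin{lemma}\label{lem:strong}
If $\cF$ is $2$-strongly identifiable, then $\cD(G,G_0)\lesssim V$ for all $G\in\cO_k$.
\end{lemma}

\begin{proof}
Let $\Delta(\theta)=\min_j\|\theta-\theta_j^0\|$.

{\bf Step 1: Squared Distances.} For $z=(z_1,\dots,z_k)\in\Theta^k$, Lemma~\ref{lem:test} gives a test function $u_z$ that agrees with $\Delta^2$ to second order at each $\theta_j^0$, and in value at each $z_i$. The set
\[
U_z=\{\theta\in\Theta:u_z(\theta)\ge\Delta^2(\theta)/2\}
\]
is a neighbourhood in $\Theta$ of every $z_i$. This follows from Taylor's theorem if $z_i$ is an atom of $G_0$, and from continuity otherwise. So finitely many of the sets $U_z^k$ cover the compact set $\Theta^k$. Every $G\in\cO_k$ is thus supported in one of finitely many fixed sets $U_z$. As $u_z$ vanishes on the atoms of $G_0$, inequality \eqref{eq:test} gives
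\begin{equation}\label{eq:second}
\int\Delta^2dG\le2\int u_z\,d(G-G_0)\lesssim V .
\end{equation}

{\bf Step 2: Masses and Means.} Let $\psi$ be $\one_{\Theta_j}$ or a coordinate of $(\theta-\theta_j^0)\one_{\Theta_j}$. It is bounded, and affine near each atom of $G_0$. Take a $\mathcal C^2$ test function $u$ with the same value and gradient as $\psi$ at these atoms. Then $|\psi-u|\lesssim\Delta^2$ on $\Theta$, so \eqref{eq:test} and \eqref{eq:second} give $|\int\psi\,d(G-G_0)|\lesssim V$. That is,
\begin{equation}\label{eq:first}
\Big|\sum_{i\in\cA_j}p_i-p_j^0\Big|+\Big\|\sum_{i\in\cA_j}p_i(\theta_i-\theta_j^0)\Big\|\lesssim V .
\end{equation}
The first sum in $\cD$ is controlled by \eqref{eq:second}, and the other two by \eqref{eq:first}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

We first check {\bf B($k$)}. The density $p_G(x)$ is Lipschitz in the weights and atoms, with a Lipschitz constant that is integrable in $x$. A $t^2$-net of these parameters thus gives brackets for $\bar p_G$ of $L^1$ width $O(t^2)$, and brackets for $\bar p_G^{1/2}$ of $L^2$ width $O(t)$. The entropy is therefore $O(1+\log_+(1/t))$. For $L\ge1$ and $\epsilon>L\sqrt{\log n/n}$ we get $\mathcal J_B(\epsilon)\lesssim\epsilon\sqrt{\log n}\le\sqrt n\epsilon^2/L$, so {\bf B($k$)} holds for large $L$. By Proposition~\ref{prop:density}(ii) with $c_0=\min_jp_j^0$, it remains to prove the following.

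\begin{lemma}\label{lem:gauss}
For $0<c\le\min_jp_j^0$, we have $\bar\cD(G,G_0)\lesssim V$ for all $G\in\cO_{k,c}$.
\end{lemma}

\begin{proof}
Let $\varphi_\theta(t)=\exp(t^\top\mu+t^\top\Sigma t/2)$, and let $\|\cdot\|_\infty$ be the supremum norm on $\{\mathrm is:s\in\R^d,\|s\|\le1\}$. On this set $\varphi_\theta$ is the characteristic function, so $\|\int\varphi_\theta\,d(G-G_0)\|_\infty\le2V$. For a polynomial $T$, let $\|T\|$ be the sum of the absolute values of its coefficients.

{\bf Step 1: Linear Independence.} If the $\theta_j$ are distinct and the $T_j$ are nonzero real polynomials, then $\|\sum_jT_j\varphi_{\theta_j}\|_\infty>0$. Indeed, for a generic real $t$, all $T_j(t)$ are nonzero and the numbers $\varphi_{\theta_j}(t)$ are distinct. Along the ray $st$, $s\to\infty$, one term then dominates the others. The sum is thus a nonzero entire function, and cannot vanish on our set. It follows that Gaussian mixtures are identifiable. By equivalence of norms it also follows that, for polynomials of bounded degree,
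\begin{equation}\label{eq:indep}
\sum_j\|T_j\|\lesssim\Big\|\sum_jT_j\varphi_{\theta_j^0}\Big\|_\infty .
\end{equation}
Since $\bar\cD$ is bounded, Lemma~\ref{lem:local} lets us assume that every cell contains an atom of $G$, and that all atoms of $G$ are within a small fixed distance of the support of $G_0$.

{\bf Step 2: A Single Cell.} Put $r_j=\bar r(|\cA_j|)$, with $\bar r(1)=2$. For $i\in\cA_j$, let $a_i=\mu_i-\mu_j^0$ and $B_i=(\Sigma_i-\Sigma_j^0)/2$. Define
\[
\sigma_j=\max_{i\in\cA_j}\big(\|a_i\|+\|B_i\|^{1/2}\big)\le1,\qquad
E_j(t)=\sum_{i\in\cA_j}p_ie^{t^\top a_i+t^\top B_it}-p_j^0 ,
\]
and let $T_j$ be the Taylor polynomial of $E_j$ of degree $r_j$ at zero. We claim that
\begin{equation}\label{eq:cell}
\|E_j-T_j\|_\infty\lesssim\sigma_j^{r_j+1},\qquad\|T_j\|\gtrsim\sigma_j^{r_j}.
\end{equation}
This is trivial if $\sigma_j=0$. Otherwise, replacing $(a_i,B_i)$ by $(a_i/\sigma_j,B_i/\sigma_j^2)$ divides the terms of degree $\alpha$ by $\sigma_j^\alpha$. It also places the parameters in the compact set where $\sigma_j=1$ and $c\le p_i\le1$. The first bound follows. For the second, it suffices to show that the terms of degrees $1,\dots,r_j$ cannot all vanish at a point of this compact set.

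If they did, $(\sqrt{p_i},t^\top a_i,t^\top B_it)_{i\in\cA_j}$ would solve \eqref{eq:system} with $r=r_j$ for every real $t$. When $|\cA_j|\ge2$, the definition of $\bar r$ forces all $a_i=0$, and the fourth equation then reads $\sum_ip_i(t^\top B_it)^2=0$. When $|\cA_j|=1$, the first two equations give $t^\top a_i=t^\top B_it=0$. In either case all $a_i$ and $B_i$ vanish, contradicting $\sigma_j=1$.

{\bf Step 3: Conclusion.} Since $\int\varphi_\theta\,d(G-G_0)=\sum_jE_j\varphi_{\theta_j^0}$, inequalities \eqref{eq:indep} and \eqref{eq:cell} give
\[
\sum_j\|T_j\|\lesssim V+\big(\max_j\sigma_j\big)\sum_j\|T_j\| .
\]
If the distance in Step 1 is small enough, the last term can be absorbed, and $\sum_j\|T_j\|\lesssim V$. The constant term of $T_j$ is $\sum_{i\in\cA_j}p_i-p_j^0$. If $|\cA_j|\ge2$, the other contribution of the cell to $\bar\cD$ is $\lesssim\sigma_j^{r_j}\lesssim\|T_j\|$. If $\cA_j=\{i\}$, the linear and quadratic terms of $T_j$ are $p_it^\top a_i$ and $p_i\big(t^\top B_it+(t^\top a_i)^2/2\big)$, so $\|a_i\|+\|B_i\|\lesssim\|T_j\|$.
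\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

Put $r=k+k_0-1$. The theorem follows from Proposition~\ref{prop:density}(ii) and the next lemma, applied with $G=\widehat G_n$ and $G'=G_0^n$.

\begin{lemma}\label{lem:uniform}
Let $\cF$ be $r$-strongly identifiable and let $c>0$. There is $\epsilon>0$ such that $\tW(G,G')\lesssim V$ for all $G\in\cO_{k,c}$ and all $G'\in\cE_{k_0,c}$ with $\tW(G',G_*)\le\epsilon$.
\end{lemma}

We use two classical facts about the divided differences $\phi[z_0,\dots,z_s]$. Newton's formula states that $\phi(\theta)=\sum_{s=0}^q\phi[z_0,\dots,z_s]\prod_{i<s}(\theta-z_i)$ for $\theta\in\{z_0,\dots,z_q\}$. The mean value theorem states that, if $\phi\in\mathcal C^s$, then $\phi[z_0,\dots,z_s]=\phi^{(s)}(\xi)/s!$ for some $\xi$ in the convex hull of the nodes.

\begin{proof}
{\bf Step 1: Setup.} For $l\le k_*$ and $0\le s\le r$, Lemma~\ref{lem:test} gives a test function $u_{l,s}$ such that
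\[
u_{l,s}^{(s')}(\theta_{l'}^*)/s'!=\one\{(l',s')=(l,s)\},\qquad l'\le k_*,\quad 0\le s'\le r .
\]
Choose $\eta\le1/2$ so small that these identities hold with error at most $1/(2r+2)$ when $\theta_{l'}^*$ is moved by at most $\eta$. We also take $\eta$ less than half of every distance between atoms of $G_*$.

Take $\epsilon<c(\eta/2)^{k_0}$. Then every atom of $G'$ is within $\eta/2$ of the support of $G_*$, since any other atom would by itself cost more than $\epsilon$. As $\tW$ is bounded, Lemma~\ref{lem:local} lets us assume that every atom of $G$ is within $\eta$ of that support. Call the distinct atoms of $G$ and $G'$ \emph{nodes}. There are $m\le r+1$ nodes, and each lies in exactly one cell.

{\bf Step 2: Newton Coefficients.} List the nodes in cell $l$ as $z_{l,0}<z_{l,1}<\cdots$. There are at most $m_l$ of them. For any function $\phi$, Newton's formula in each cell gives
\begin{equation}\label{eq:newton}
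\int\phi\,d(G-G')=\sum_{l,s}a_{l,s}\,\phi[z_{l,0},\dots,z_{l,s}],\qquad
a_{l,s}=\int_{\Theta_l}\prod_{i<s}(\theta-z_{l,i})\,d(G-G'),
\end{equation}
where the sum has $m$ terms. Let $A=\max|a_{l,s}|$. Taking $\phi=u_{l,s}$ and using the mean value theorem, we get $|a_{l,s}-\int u_{l,s}\,d(G-G')|\le A/2$. Maximizing over $(l,s)$ and using \eqref{eq:test} gives $A\lesssim V$.

{\bf Step 3: Mass Across a Gap.} List all nodes as $y_1<\dots<y_m$. Let $\kappa_i$ be the unit cost of crossing the gap $(y_i,y_{i+1})$: it is $(y_{i+1}-y_i)^{m_l-1}$ if both ends lie in cell $l$, and $1$ otherwise. Put $\phi=\one_{(-\infty,y_i]}$ and $S_i=\int\phi\,d(G-G')$.

If $\phi$ is constant on the nodes of a cell, its divided differences there are $0$ or $1$. Otherwise the gap lies inside that cell, say cell $l$, and has length $b\le2\eta\le1$. A divided difference of order $s$ on consecutive nodes of the cell is then at most $(2/b)^s$ in absolute value, by induction on $s$. Indeed, for $s\ge1$ it vanishes unless its nodes straddle the gap, in which case the denominator in its recursive definition is at least $b$. Since $s\le m_l-1$, every divided difference in \eqref{eq:newton} is at most $2^r/\kappa_i$ in absolute value. Therefore
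\[
\kappa_i|S_i|\le2^rmA\lesssim V .
\]

{\bf Step 4: The Quantile Coupling.} Let $Y$ and $Y'$ be the quantile functions of $G$ and $G'$, evaluated at one uniform random variable. The $i$th gap separates $Y$ from $Y'$ with probability $|S_i|$. If $Y\ne Y'$ lie in the same cell, then $|Y-Y'|$ is at most $m$ times the longest gap between them. If they lie in different cells, some gap between them has $\kappa_i=1$. In both cases the cost of $(Y,Y')$ is at most $m^r$ times the sum of the $\kappa_i$ over the separating gaps. Taking expectations,
\[
\tW(G,G')\le m^r\sum_{i<m}\kappa_i|S_i|\lesssim V .\qedhere
\]
\end{proof}

\section{Additional Results}\label{app:extra}

The constant in Theorem~\ref{thm:uniform} cannot be independent of $G_*$, even at the rate $\log n/\sqrt n$. Take the $N(\theta,1)$ family on $[-1,1]$, with $k=k_0=k_*=2$ and $c_0=1/3$. Fix $n$, and let $G_0^n=G_*$ be either of
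\[
H=\tfrac12\delta_0+\tfrac12\delta_\tau,\qquad H'=\tfrac13\delta_0+\tfrac23\delta_\tau,\qquad0<\tau<1 .
\]
Both measures generate the same cells. For all but countably many $\tau$, the estimator $\widehat G_n$ has no atom at $\tau/2$ for Lebesgue-almost every sample. If $x$ is its mass to the left of $\tau/2$, then $\tW(\widehat G_n,H)\ge|x-\frac12|$ and $\tW(\widehat G_n,H')\ge|x-\frac13|$. The risks under $H$ and $H'$ therefore add up to at least $\frac16\big(1-nV(p_H,p_{H'})\big)$, which tends to $\frac16$ as $\tau\to0$. So the supremum of the risk over $G_*$ is at least $1/12$ for every $n$.

\end{document}
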